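\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Zr}{Z_{\mathrm{res}}}
\newcommand{\lo}{v_{\mathrm{lo}}}
\newcommand{\hi}{v_{\mathrm{hi}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Scattering for cubic NLS on supercritical waveguides]{Bounded critical norm implies scattering for the defocusing cubic Schr\"odinger equation on waveguides $\R^m\times M$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
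We study the defocusing cubic Schr\"odinger equation on $\R^m\times M$, where $m\ge2$, $M$ is an arbitrary closed Riemannian manifold, and the total dimension $d$ is at least four. We prove that a solution which stays bounded in the scaling-critical Sobolev space is global and scatters. For $d\ge 5$ the equation is energy-supercritical, and for $m=2$ it is also mass-critical at large scales. The main step is a large data theorem for the cubic resonant system over a cross-section of any dimension. Over a three-dimensional torus this theorem needs no a priori bound, and it yields large global solutions on the supercritical waveguide $\R^2\times\T^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold, let $m\ge2$, and suppose that $X=\R^m\times M$ has dimension $d\ge4$. This paper is about the equation
\begin{equation}\label{nls}
(i\partial_t+\Delta_X)u=F(u)=|u|^2u,\qquad u(0)=u_0\in H^s(X),\qquad s=\frac d2-1 .
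\end{equation}
The exponent $s$ is the one singled out by scaling. The flow conserves the mass $\|u\|_{L^2}^2$ and the energy $\frac12\|\nabla u\|_{L^2}^2+\frac14\|u\|_{L^4}^4$, and these control the $H^s$ norm only when $d=4$.

The question behind the subject is which geometries force every large solution to scatter. Following Hani and Pausader \cite{HP}, one expects this on $\R^m\times\T^{d-m}$ for powers between $1+\frac4m$ and $1+\frac4{d-2}$. For the cubic equation the range reads $m\ge2$, $d\le4$. Cheng, Guo, Yang and L.~Zhao \cite{CGYZ} treated $\R^2\times\T$, and Z.~Zhao \cite{Z2} treated $\R^3\times\T$. In the doubly critical case $\R^2\times\T^2$, Z.~Zhao \cite{Z1} reduced the problem to a conjecture on a resonant system, which was then proved by Yang and Z.~Zhao \cite{YZ}.

The two restrictions are of different kinds. When $m=1$ even small solutions fail to scatter \cite{HPTV}. When $m\ge 2$ and $d\ge5$ small solutions do scatter; see Tzvetkov and Visciglia \cite{TV} for general $M$ and Luo \cite{L} for tori at critical regularity. For large solutions in dimensions $d\ge5$ the model result is that of Killip and Visan \cite{KV}: on $\R^d$, a solution scatters unless its critical norm is unbounded. We know of no such theorem on a supercritical waveguide. There one must deal with trapped geodesics and, if $m=2$, with a second critical problem at large scales. Our main result is that neither creates a new obstruction.

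\begin{theorem}\label{main}
Let $m\ge2$ and $d\ge4$. Let $u$ be a strong solution of \eqref{nls} with maximal forward interval $[0,T_+)$, and suppose that
\begin{equation}\label{hyp}
\sup_{0\le t<T_+}\|u(t)\|_{H^s(X)}\le A<\infty .
\end{equation}
Then $T_+=\infty$, and there is $u_+\in H^s(X)$ such that
\[
\|u(t)-e^{it\Delta_X}u_+\|_{H^s(X)}\to0\qquad\text{as }t\to\infty .
\]
Moreover, the spacetime norm $\|u\|_{Z([0,\infty))}$ defined in \eqref{Z} is bounded in terms of $A$ and $X$ only.
\end{theorem}

Nothing is assumed about the curvature, the geodesic flow or the spectrum of $M$. For $d=4$ the bound \eqref{hyp} is automatic, and one recovers the scattering theorem of \cite{Z1,YZ}. Our interest is in $d\ge5$, where the theorem is conditional. The condition is necessary for scattering, and it cannot be dropped in general: the blow-up solutions on $\R^8$ of \cite{MRRS,CGSS} are also solutions on $\R^8\times M$. (See \cite{BCGS} for blow-up in lower dimensions with higher powers.) We do not address which waveguides carry solutions violating \eqref{hyp}, and our bound in terms of $A$ is not explicit.

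The equation has two scaling limits. Solutions concentrating at a point resemble solutions on $\R^d$. When $m=2$, solutions with data $\lambda\phi(\lambda x,y)$, $\lambda\to0$, resemble solutions of the following system.

\medskip
\noindent\textbf{The cubic resonant system.} For functions on $M$ put
\[
\cR_\tau(g_1,g_2,g_3)=e^{-i\tau\Delta_M}\big(e^{i\tau\Delta_M}g_1\,\overline{e^{i\tau\Delta_M}g_2}\,e^{i\tau\Delta_M}g_3\big),\qquad
\cR=\lim_{T\to\infty}\frac1T\int_0^T\cR_\tau\,d\tau ,
\]
and write $\cR(g)=\cR(g,g,g)$. The system is
\begin{equation}\label{res}
(i\partial_t+\Delta_x)v=\cR(v),\qquad x\in\R^2,\quad v(t,x)\in H^\sigma(M).
\end{equation}
For $M=\T^2$ it is the system of \cite{Z1}, written without Fourier coefficients. We call $\sigma>0$ \emph{allowed} if
\[
\|e^{i\tau\Delta_M}g\|_{L^2([0,1];L^\infty(M))}\lesssim\|g\|_{H^\sigma(M)} .
\]
By Lemma \ref{ydisp}, every $\sigma>\frac12\dim M-\frac18$ is allowed. On a rectangular torus $\T^3$, rational or not, every $\sigma>\frac9{10}$ is allowed, by the $L^{10/3}$ estimate of Bourgain and Demeter \cite{BD} and Bernstein's inequality.

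\begin{theorem}\label{resthm}
Let $M$ be a closed manifold of any dimension, let $\sigma$ be allowed, and let $r>\sigma$. Every solution of \eqref{res} on an interval $I$ with $\sup_I\|v(t)\|_{L^2_xH^r_y}\le A$ satisfies
\[
\|v\|_{L^4(I\times\R^2;H^\sigma(M))}\le C(A).
\]
If $\sigma<1$, as one may take for $M=\T^3$, then all data in $L^2_xH^1_y$ give global solutions that scatter.
\end{theorem}

The last assertion is the conjecture of \cite{Z1} with the lattice $\mathbb Z^2$ replaced by $\mathbb Z^3$. It has an unconditional consequence for the supercritical equation.

\begin{theorem}\label{thin}
Let $X=\R^2\times\T^3$ and let $\phi\in H^r(X)$, $r>\frac32$, be of any size. For all sufficiently small $\lambda>0$, the solution of \eqref{nls} with data $\lambda\phi(\lambda x,y)$ is global and scatters in both time directions.
\end{theorem}

After rescaling, this is a statement about thin waveguides, in the spirit of the theorem of Raugel and Sell \cite{RS} for the Navier--Stokes equations.

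\medskip
\noindent\textbf{The method.} We use dispersion in two Euclidean variables, with values in a Hilbert space, as in \cite{TV}. A small gain from short-time dispersion on $M$ \cite{BGT} lets us reach the critical regularity.

The three types of profiles are those of \cite{IP,HP,Z1}, but we do not superpose them into an approximate solution. As in \cite{B99}, we cut time into intervals and find a bubble in each. We then take weak limits of the true solution around the bubbles. Each limit accounts for boundedly many bubbles and uses a definite part of one fixed free wave. This bounds the number of intervals.

Theorem \ref{resthm} is proved by the minimal counterexample method \cite{KM,TVZ} and a long-time Strichartz estimate. The latter idea, and the use of an interaction functional to prove it, are due to Dodson \cite{D}; see \cite{W} for another recent approach to his theorem. The new difficulty is that the size of the nonlinearity is measured by $\|v(t,x)\|_{H^\sigma}^2$, and for $\sigma>1$ this density is not dominated by the conserved ones. We prove a bilinear estimate for the mass density alone. We then transfer it to $H^\sigma$ by interpolating very close to the forbidden endpoint $L^2_tL^\infty_x$. Dodson's theorem itself is not used.

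\medskip
\noindent\textbf{Organization of the paper.} Section 2 fixes notation. Section 3 proves the global Strichartz estimate and its inverse, and Section 4 contains the local theory. Section 5 analyzes the three types of profiles. Sections 6 and 7 prove Theorem \ref{resthm}, and Section 8 proves Theorems \ref{main} and \ref{thin}.

\section{Notation and function spaces}

We write $X=\R^2_x\times Y_y$ with $Y=\R^{m-2}\times M$ and $n=\dim Y=d-2$, so that $s=n/2$. Constants may depend on $X$. A \emph{free wave} is a solution of the linear Schr\"odinger equation.

Fix an even smooth cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let
\[
P^\xi_{\le V}=\chi(|D_x-\xi|/V),\qquad P^\xi_{>V}=1-P^\xi_{\le V},
\]
and omit $\xi$ when it is zero. For dyadic $V,N\ge1$, let $P_V$ and $\Pi_N$ be the corresponding inhomogeneous Littlewood--Paley operators for $|D_x|$ and $\sqrt{-\Delta_Y}$. For $Q\subset\R^2$ put $f_Q=1_Q(D_x)f$. By finite propagation speed \cite{CGT}, the kernel of $\Pi_N$ satisfies
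\begin{equation}\label{kernel}
|\Pi_N(y,y')|\lesssim_k N^n(1+N\operatorname{dist}(y,y'))^{-k},\qquad|\nabla\Pi_N(y,y')|\lesssim N^{n+1}.
\end{equation}
We use Bernstein's inequality $\|g\|_{L^\infty(Y)}\lesssim N^s\|g\|_{L^2}$ for $g$ of frequency at most $2N$. We also use the product estimate
\begin{equation}\label{moser}
\|g_1g_2g_3\|_{H^r(Y)}\lesssim\sum_{\{i,j,l\}=\{1,2,3\}}\|g_i\|_{H^r}\|g_j\|_{L^\infty}\|g_l\|_{L^\infty},\qquad r\ge0 .
\end{equation}

A pair $(q,p)$ is \emph{admissible} if $\frac1q+\frac1p=\frac12$ and $q>2$. The Strichartz and local smoothing estimates on $\R^2$ hold for functions with values in a Hilbert space, with the usual proofs. The bilinear estimates quoted below extend to products of the norms of two such functions, by Gaussian randomization of the coordinates.

The scattering norm is
\begin{equation}\label{Z}
\|u\|_{Z(I)}=\|u\|_{L^4(I\times\R^2;L^\infty(Y))}.
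\end{equation}
We also set
\[
\|f\|_{B_p}=\|f\|_{L^p_xH^s_y}+\Big(\sum_VV^{2s}\|P_Vf\|^2_{L^p_xL^2_y}\Big)^{1/2},
\]
so that $B_2=H^s(X)$. A \emph{strong solution} of \eqref{nls} is a solution of the Duhamel equation that belongs to $C_tH^s\cap L^4_tB_4\cap Z$ on compact time intervals.

The one large data result we quote is the following.

\begin{theorem}[Ryckman--Visan \cite{RV} for $d=4$, Killip--Visan \cite{KV} for $d\ge5$]\label{euclid}
Let $v\in C(I;\dot H^s(\R^d))\cap L^{d+2}(I\times\R^d)$ solve $(i\partial_t+\Delta)v=|v|^2v$, with $\sup_I\|v(t)\|_{\dot H^s}\le A$. Then $\|v\|_{L^{d+2}(I\times\R^d)}\le C(A)$.
\end{theorem}

In \cite{KV} the theorem is stated for maximal solutions. The reduction to almost periodic solutions by which it is proved gives the bound on arbitrary intervals.

\section{Global Strichartz estimate}

Put $\kappa=1$ if $m=2$, and $\kappa=0$ if $m\ge3$.

\begin{lemma}\label{ydisp}
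If $g\in L^2(Y)$ has frequency at most $2N$, then for every interval $J$,
\[
\int_J\|e^{it\Delta_Y}g\|_{L^\infty}^8\,dt\lesssim N^{4n-2}(1+\kappa N|J|)\|g\|_{L^2}^8 .
\]
This holds for every $n\ge1$.
\end{lemma}

\begin{proof}
The propagator, cut off to frequencies $\lesssim N$, has kernel $O(N^n(1+N^2|t|)^{-1/2})$. If $Y=M$, this holds for $|t|\le c/N$ by \cite[Lemma 2.5]{BGT} and Bernstein's inequality. If $Y=\R\times Y'$, it holds for all $t$, by dispersion on $\R$ and Bernstein's inequality on $Y'$. The $L^4_t$ norm of this bound is $O(N^{n-1/2})$. By $TT^*$ and Young's inequality, the $L^8_tL^\infty_y$ norm of $e^{it\Delta_Y}g$ is $O(N^{n/2-1/4}\|g\|_{L^2})$ on intervals of length $c/N$, respectively on $\R$. Now sum over intervals.
\end{proof}

\begin{lemma}\label{block}
Suppose that $f$ has $y$-frequency at most $2N$ and $x$-frequency in a square of side $\lambda>0$. Then
\[
\|e^{it\Delta_X}f\|_{Z(\R)}\lesssim\min\Big\{1,\frac{\lambda^2}{N^2}+\frac\kappa N\Big\}^{1/8}N^s\|f\|_{L^2}.
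\]
\end{lemma}

\begin{proof}
The bound by $N^s\|f\|_{L^2}$ follows from the Bernstein and Strichartz inequalities. For the other bound, center the square at the origin by a Galilean transformation. Then $U=e^{it\Delta_x}f$ has time frequency at most $\lambda^2$. Hence $U=k_\lambda*_tU$, where $k_\lambda(t)=\lambda^2k(\lambda^2t)$ and $k$ is a fixed Schwartz function. It follows that
\[
\|e^{it\Delta_X}f(x,\cdot)\|_{L^\infty}^4\lesssim\int|k_\lambda(t-t')|\,\|e^{it\Delta_Y}U(t',x)\|^4_{L^\infty}\,dt' .
\]
Integrate in $t$, using Cauchy--Schwarz and Lemma \ref{ydisp} on intervals of length $\lambda^{-2}$. The result is at most a constant times
\[
N^{2n}\Big(\frac{\lambda^2}{N^2}+\frac\kappa N\Big)^{1/2}\int\|U(t',x)\|_{L^2_y}^4\,dt'.
\]
Finally integrate in $x$ and apply the Strichartz estimate to $U$.
\end{proof}

Let $A_1=[-1,1)^2$ and $A_V=[-V,V)^2\setminus[-V/2,V/2)^2$ for dyadic $V\ge2$. Put $f_{V,N}=\Pi_Nf_{A_V}$. Lemma \ref{block} gives
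\begin{equation}\label{offdiag}
\|e^{it\Delta_X}f_{V,N}\|_{Z(\R)}\lesssim\min\{V/N,N/V\}^{1/8}\|f\|_{H^s}.
\end{equation}

\begin{theorem}\label{strich}
For every interval $I$,
\[
\|e^{it\Delta_X}f\|_{Z(I)}\lesssim\|f\|_{H^s}^{3/4}\sup_{V,N}\|e^{it\Delta_X}f_{V,N}\|_{Z(I)}^{1/4}\lesssim\|f\|_{H^s}.
\]
In addition, $\|e^{it\Delta_X}f\|_{L^{d+2}(\R\times X)}\lesssim\|f\|_{H^s}$.
\end{theorem}

\begin{proof}
Let $\|f\|_{H^s}=1$ and call the supremum $\varepsilon$. Fix $j\in\mathbb Z$. For $2^jN\ge1$ put
\[
g_N(t,x)=\|e^{it\Delta_X}f_{2^jN,N}(x,\cdot)\|_{L^\infty},\qquad a_N=N^s\|f_{2^jN,N}\|_{L^2}.
\]
Then $\sum a_N^2\lesssim1$. By \eqref{offdiag}, $b=\sup_N\|g_N\|_{L^4(I\times\R^2)}\lesssim\varepsilon^{1/2}2^{-|j|/16}$. Bernstein's inequality and Bourgain's bilinear estimate on $\R^2$ \cite{B98} give $\|g_Ng_{N'}\|_{L^2}\lesssim(N/N')^{1/2}a_Na_{N'}$ for $N\le N'$. Expanding the fourth power and pairing the lowest frequency with the highest, we get
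\[
\Big\|\sum_Ng_N\Big\|_{L^4(I\times\R^2)}^4\lesssim b^2\sum_{N\le N'}\Big(\frac N{N'}\Big)^{1/2}\log^2\Big(\frac{2N'}N\Big)a_Na_{N'}\lesssim\varepsilon\,2^{-|j|/8}.
\]
Take fourth roots and sum in $j$.

For the last claim let $p=d+2$. The Sobolev embedding into $L^p(Y)$ costs $\frac n2-\frac np$ derivatives, and the $L^p_{t,x}$ estimate on $\R^2$ costs $1-\frac4p$ derivatives. The total is $s$.
\end{proof}

We turn to the inverse statement.

\begin{lemma}\label{conc}
Let $H$ be a Hilbert space, $\|f\|_{L^2(\R^2;H)}\le1$, and $U=e^{it\Delta_x}f$. Let $[h]_t=\sup_{e\in E_t}|\langle h,e\rangle|$ be a measurable family of seminorms, where each $E_t$ lies in the unit ball of $H$. Suppose that $\|[U]_t\|_{L^4(I\times\R^2)}\ge\delta$. Then there are $c=c(\delta)>0$, a dyadic square $Q$ of side $\lambda$, and $(t_0,x_0)\in I\times\R^2$ such that
\[
\|[U_Q]_t\|_{L^4(I\times\R^2)}\ge c,\qquad\lambda^2|I|\ge c,\qquad[U_Q(t_0,x_0)]_{t_0}\ge c\lambda .
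\]
If $\hat f$ is supported in a dyadic square, then $Q$ lies in that square.
\end{lemma}

\begin{proof}
We follow the scalar argument of \cite{TVV,BV}. Write $U\otimes U=\sum U_Q\otimes U_{Q'}$, where $Q,Q'$ are non-adjacent dyadic squares of equal side $\lambda$ with adjacent parents. The spacetime Fourier supports of the terms have bounded overlap. Tao's bilinear estimate \cite{T} gives
\begin{equation}\label{tao}
\|U_Q\otimes U_{Q'}\|_{L^{7/4}_{t,x}}\lesssim\lambda^{-2/7}\|f_Q\|_{L^2}\|f_{Q'}\|_{L^2}.
\end{equation}
Interpolation with the trivial $L^\infty$ bound gives
\[
\|U_Q\otimes U_{Q'}\|_{L^2_{t,x}}\lesssim b_Qb_{Q'},\qquad b_Q=\lambda^{-1/8}\|\hat f\|_{L^{16/9}(Q)}.
\]
By \cite[Theorem 1.3]{BV}, $\sum_Qb_Q^3\lesssim1$. Hence the pairs with $b_Qb_{Q'}\le\varepsilon$ contribute $O(\varepsilon^{1/4})$ in $L^2(H\otimes H)$, and there are $O(\varepsilon^{-3/2})$ other pairs.

Now $[U]_t^2=\sup_{e\in E_t}|\langle U\otimes U,e\otimes e\rangle|$. Taking $\varepsilon$ small, we find a pair with
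\[
\|[U_Q]_t[U_{Q'}]_t\|_{L^2(I\times\R^2)}\gtrsim_\delta1 .
\]
The Strichartz estimate for $U_{Q'}$ gives the first conclusion. The second follows from $\|U_Q\|_{L^4(I\times\R^2)}^4\lesssim\lambda^2|I|$. By \eqref{tao} and H\"older's inequality, the supremum of $[U_Q]_t[U_{Q'}]_t$ on $I\times\R^2$ is $\gtrsim_\delta\lambda^2$. Since $\|U_{Q'}\|_H\lesssim\lambda$, the third conclusion follows. For the last one, note that two non-adjacent dyadic squares of equal size which meet a third one both lie in it.
\end{proof}

We say that a free wave $\ell$ on $X$ has a \emph{bubble of strength $c$ in $I$} if there are a dyadic $N\ge1$, a dyadic square $Q$ of side $\lambda$ and center $\xi$, and a point $(t_0,z_0)\in I\times X$ such that
\begin{equation}\label{bubble}
|\Pi_N\ell_Q(t_0,z_0)|\ge c\lambda,\qquad\lambda^2|I|\ge c,\qquad\max(\lambda,\kappa)\ge cN,\qquad\lambda+|\xi|\le N/c .
\end{equation}
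We call $\lambda$ the \emph{scale} of the bubble.

\begin{theorem}\label{inverse}
If $\|f\|_{H^s}\le A$ and $\|e^{it\Delta_X}f\|_{Z(I)}\ge\delta$, then $e^{it\Delta_X}f$ has a bubble of strength $c(A,\delta)>0$ in $I$.
\end{theorem}

\begin{proof}
Constants here depend on $A$ and $\delta$. By Theorem \ref{strich}, some $e^{it\Delta_X}f_{V,N}$ has $Z(I)$ norm $\gtrsim1$, and \eqref{offdiag} forces $V\simeq N$. We may replace $A_V$ by one of the at most twelve dyadic squares that compose it. Apply Lemma \ref{conc} with $H=L^2(Y)$, taking for $[h]_t$ a small multiple of
\[
N^{-s}\big\|e^{it\Delta_Y}1_{[0,2N]}(\sqrt{-\Delta_Y})h\big\|_{L^\infty}.
\]
This gives all of \eqref{bubble} except the third inequality, which follows from Lemma \ref{block} and the first conclusion of Lemma \ref{conc}.
\end{proof}

\section{Local well-posedness and the Morawetz estimate}

\begin{theorem}\label{local}
Every $u_0\in H^s(X)$ gives a unique maximal strong solution of \eqref{nls}. If $\|u\|_{Z([0,T_+))}<\infty$, then $T_+=\infty$ and $u$ scatters. Higher Sobolev regularity persists. If $\sup_I\|u(t)\|_{H^s}\le A$, then:
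\begin{enumerate}
\item $\|F(u)\|_{L^{4/3}(I;B_{4/3})}$ is bounded in terms of $A$ and $\|u\|_{Z(I)}$;
\item there is $\delta(A)>0$ such that $\|u\|_{Z(I)}=\delta(A)$ implies $\|e^{i(t-t_0)\Delta_X}u(t_0)\|_{Z(I)}\ge\delta(A)/2$ for all $t_0\in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Strichartz estimates on $\R^2$, Minkowski's inequality, Theorem \ref{strich} and the Christ--Kiselev lemma \cite{CK} give
\[
\|u\|_{L^\infty_tH^s\cap L^4_tB_4\cap Z}\lesssim\|u(t_0)\|_{H^s}+\|(i\partial_t+\Delta_X)u\|_{L^{4/3}_tB_{4/3}} .
\]
We also have
\begin{equation}\label{nonlin}
\|F(u)\|_{L^{4/3}_tB_{4/3}}\lesssim\|u\|_Z^2\|u\|_{L^4_tB_4}.
\end{equation}
For the $H^s_y$ part of the norm this is \eqref{moser}. For the other part, $P_VF(P_{\le V/16}u)=0$ when $V\ge16$, so that
\[
\|P_VF(u)\|_{L^{4/3}_xL^2_y}\lesssim\|u\|^2_{L^4_xL^\infty_y}\sum_{V'\ge V/8}\|P_{V'}u\|_{L^4_xL^2_y},
\]
and Schur's test applies.

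Suppose that $\|u_0\|_{H^s}\le A$ and that $\|e^{it\Delta_X}u_0\|_{Z(I)}\le\delta$, with $\delta$ small in terms of $A$. Then the Duhamel map preserves the set $\{\|u\|_{L^\infty_tH^s\cap L^4_tB_4}\le CA,\ \|u\|_Z\le2\delta\}$ and is a contraction on it for the $L^4_{t,x}L^2_y$ metric. This gives existence and uniqueness.

On an interval where $\|u\|_Z=\delta$ is small, the two estimates give $\|u\|_{L^4_tB_4}\lesssim\|u(t_0)\|_{H^s}$, and the Duhamel term is $O(\delta^2\|u(t_0)\|_{H^s})$. The remaining claims follow by subdividing time. For persistence, note that \eqref{nonlin} also holds with a larger exponent in place of $s$.
\end{proof}

Fix a radial Schwartz function $\varphi\ge0$ on $\R^2$, with integral $1$ and Fourier support in the unit disc, and put $a=|\cdot|*\varphi$. Then $a$ is even and convex, $\nabla a$ is bounded with Fourier support in the unit disc, and $\Delta a\gtrsim\langle x\rangle^{-1}$. The next lemma is the interaction Morawetz inequality of \cite{PV,CoGT}.

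\begin{lemma}\label{virial}
Let $w$ take values in $L^2(Y)$ and solve $(i\partial_t+\Delta_x)w=G$, with $w\in C_tH^1_x\cap L^4_tW^{1,4}_x$ and $G\in L^{4/3}_tW^{1,4/3}_x$. Put
\[
\rho=\|w\|^2,\qquad \mathbf p=\Im\langle\nabla w,w\rangle,\qquad\{G,w\}=\Re(\langle G,\nabla w\rangle-\langle\nabla G,w\rangle).
\]
Then $\mathcal I(t)=2\iint\nabla a(x-x')\cdot \mathbf p(x)\rho(x')\,dx\,dx'$ satisfies
\[
\mathcal I'\ge2\iint\nabla a(x-x')\cdot\Big(\{G,w\}(x)\rho(x')+2\mathbf p(x)\Im\langle G,w\rangle(x')\Big)dx\,dx' .
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $w$ is smooth in $x$. We have
\begin{equation}\label{cont}
\partial_t\rho=-2\nabla\cdot \mathbf p+2\Im\langle G,w\rangle
\end{equation}
and $\partial_t\mathbf p_j=-2\partial_k\Re\langle\partial_jw,\partial_kw\rangle+\frac12\partial_j\Delta\rho+\{G,w\}_j$. After integration by parts, the terms of $\mathcal I'$ not containing $G$ add up to
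\[
2\iint\partial_{jk}a(x-x')\Re\langle\Omega_j,\Omega_k\rangle,\qquad \Omega_j=\partial_jw(x)\otimes\overline{w(x')}+w(x)\otimes\overline{\partial_jw(x')} .
\]
This is nonnegative because $a$ is convex.
\end{proof}

If $u$ solves \eqref{nls} and $w=e^{-it\Delta_Y}u$, then $\Im\langle G,w\rangle=0$ and $\{G,w\}=-\frac12\nabla\int_Y|u|^4$. Since $s\ge1$, a strong solution bounded by $A$ in $H^s$ satisfies
\begin{equation}\label{mor}
\int_I\mathcal D(u(t))\,dt\lesssim A^4,\qquad\mathcal D(u)=\iint\frac{\|u(x,\cdot)\|_{L^4(Y)}^4\|u(x',\cdot)\|_{L^2(Y)}^2}{\langle x-x'\rangle}\,dx\,dx' .
\end{equation}

\medskip
\noindent\textbf{Local theory of the resonant system.} Let $\sigma$ be allowed and $r>\sigma$. Write
\[
|g|_r=\|g\|_{H^r(M)},\qquad \Zr(I)=L^4(I\times\R^2;H^\sigma),\qquad \mu(v)=\int|v|_0^2\,dx,
\]
and recall that
\begin{equation}\label{interp}
|g|_\sigma\le|g|_0^\theta|g|_r^{1-\theta},\qquad\theta=1-\sigma/r .
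\end{equation}
Averaging \eqref{moser} shows that $\cR$ is a bounded real-trilinear map on $H^\sigma$, and that $|\cR(g)|_r\lesssim|g|_\sigma^2|g|_r$. The limit defining $\cR$ exists for eigenfunctions by the mean ergodic theorem, and in general by density.

A solution of \eqref{res} belongs by definition to $C_tL^2_xH^\sigma_y\cap\Zr$ on compact intervals. The Strichartz estimates give the usual local theory. Small data in $L^2_xH^\sigma_y$ have small $\Zr$ norm, regularity in $y$ persists, and a finite $\Zr$ norm implies continuation and scattering. If $\ell$ is the free wave that agrees with $v$ at the left endpoint of $I$ (asymptotically, if that endpoint is $-\infty$), then
\begin{equation}\label{resduh}
\|v-\ell\|_{\Zr(I)}\lesssim\|v\|_{\Zr(I)}^3 .
\end{equation}

Let $\cV(g)=\langle\cR(g),g\rangle_{L^2}$, which is the mean over $\tau$ of $\|e^{i\tau\Delta_M}g\|_{L^4}^4$. Averaging the corresponding facts for $\cR_\tau$, we obtain
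\begin{equation}\label{struct}
|g|_0^4\lesssim\cV(g)\lesssim|g|_\sigma^4,\qquad\cV'(g)h=4\Re\langle\cR(g),h\rangle,\qquad\{\cR(v),v\}=-\tfrac12\nabla\cV(v).
\end{equation}
Since $\cV$ is real, $\mu$ is conserved. Since $\cV$ is invariant under $e^{i\tau\Delta_M}$, we have $\Im\langle\cR(g),\Delta_Mg\rangle=0$. Thus the $L^2_xH^1_y$ norm is conserved when $\sigma<1$, and the second assertion of Theorem \ref{resthm} follows from the first with $r=1$.

\section{Nonlinear analysis of the profiles}

Throughout this section we pass to subsequences without comment.

In the first two subsections, $u_k$ are strong solutions on compact intervals $I_k$ with
\[
\sup_{I_k}\|u_k(t)\|_{H^s}\le A,\qquad\sup_k\|u_k\|_{Z(I_k)}<\infty .
\]
We are given non-overlapping compact subintervals $I_k^1,\dots,I_k^K$ of $I_k$. Let $\ell_k$ and $\ell_k^j$ be the free waves that agree with $u_k$ at the left endpoints of $I_k$ and $I_k^j$. We assume that $\ell^j_k$ has a bubble of strength $c$ in $I^j_k$, with scale $\lambda_k^j$ and base point $(t_k^j,z_k^j)$.

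\subsection{Euclidean profiles}

\begin{proposition}\label{Eprop}
If $\lambda_k^j\to\infty$ for every $j$, then $K\le C(A,c)$. The constant does not depend on $\sup_k\|u_k\|_{Z(I_k)}$.
\end{proposition}

\begin{proof}
In Steps 1--3 we fix $j$ and write $(\lambda_k,t_k,z_k)$ for its parameters, with $z_k=(x_k,y_k)$. In normal coordinates define
\[
\Gamma_ku(t,z)=\lambda_k^{-1}u\big(t_k+\lambda_k^{-2}t,\exp_{z_k}(\lambda_k^{-1}z)\big),\qquad z\in\R^d,\ |z|\ll\lambda_k .
\]
The rescaled intervals $I_k$ and $I_k^j$ converge to intervals $I\supset I^j\ni0$.

\emph{Step 1: the limit.} If $f_k$ is bounded in $H^s(X)$, then $\Gamma_kf_k$ is bounded in $L^d$, and its weak limits have $\dot H^s(\R^d)$ norm $\lesssim\liminf\|f_k\|_{H^s}$.

Extend $u_k$ by free waves outside $I_k$. By the equation and the Rellich and Arzel\`a--Ascoli theorems, $\Gamma_ku_k$ converges in $C_{\mathrm{loc}}(\R;L^3_{\mathrm{loc}})$ to some $v$ with $\|v\|_{L^\infty_t\dot H^s}\lesssim A$. The rescaled metrics tend smoothly to the flat one, so $v$ solves the cubic equation on $I\times\R^d$ in distributions. In the same way, rescaled free waves converge to Euclidean free waves. Let $\ell$ and $\ell^j$ be the limits of $\Gamma_k\ell_k$ and $\Gamma_k\ell_k^j$.

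The difference $v(t')-e^{i(t'-t)\Delta}v(t)$ is a weak limit of rescaled Duhamel integrals. By Theorem \ref{local}(1), it follows that $e^{-it\Delta}v(t)$ has finite $\frac43$-variation in $\dot H^s$. It therefore has strong one-sided limits everywhere, including at $-\infty$. Being weakly continuous, it is continuous. By the embedding $V^{4/3}\subset U^2$ \cite{HHK}, all Strichartz norms of $v$ at the level $\dot H^s$ are finite. Theorem \ref{euclid} now gives
\begin{equation}\label{Ebound}
\|v\|_{L^{d+2}(I\times\R^d)}\le C(A),
\end{equation}
and hence a bound $C(A)$ for all those Strichartz norms on $I$.

\emph{Step 2: $\ell$ and $\ell^j$ agree with $v$ at the left endpoints of $I$ and $I^j$.} We treat $\ell$, since the proof for $\ell^j$ is the same. If the endpoint is finite, the claim follows from locally uniform convergence. If it is $-\infty$, the claim means that
\[
\psi:=\lim_{R\to\infty}e^{iR\Delta}v(-R)-\ell(0)=0 .
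\]
For $\phi_1\in C_c^\infty(\R^2)$ and $\phi_2\in C_c^\infty(\R^n)$ put
\[
g_k(x,y)=\lambda_k\phi_1(\lambda_k(x-x_k))\,h_k(y),\qquad h_k=\lambda_k^{n-2}\Delta_Y\big[\phi_2(\lambda_k\exp_{y_k}^{-1}\cdot)\big].
\]
Since $2-s>-n/2$, we have $\|h_k\|_{H^{-s}}\lesssim\lambda_k^{n-2}\lambda_k^{2-s-n/2}=1$. By Duhamel's formula,
\[
\big\langle e^{iR\Delta}v(-R)-\ell(0),\phi_1\otimes\Delta\phi_2\big\rangle
=-i\lim_k\int_{\min I_k}^{t_k-R\lambda_k^{-2}}\big\langle F(u_k(t)),e^{i(t-t_k)\Delta_X}g_k\big\rangle\,dt .
\]
The right side is bounded by a constant times
\[
\sup_k\|F(u_k)\|_{L^{4/3}(I_k\times\R^2;H^s_y)}\,\|e^{it\Delta_x}\phi_1\|_{L^4((-\infty,-R)\times\R^2)},
\]
which tends to $0$ as $R\to\infty$. Thus $\Delta_y\psi=0$, and since $\psi\in\dot H^s$, we get $\psi=0$.

The Euclidean Strichartz and product estimates now give
\begin{equation}\label{Eduh}
\|v-\ell^j\|_{L^{d+2}(I^j\times\R^d)}\le C(A)\|v\|^2_{L^{d+2}(I^j\times\R^d)} .
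\end{equation}
The same inequality holds for $v-\ell$ on every initial segment of $I$.

\emph{Step 3: lower bounds.} From here on, constants depend on $A$ and $c$. In \eqref{bubble} we have $N\simeq\lambda_k$ and $|\xi|\lesssim\lambda_k$, so $|\partial_t\Pi_N(\ell^j_k)_Q|\lesssim\lambda_k^3$. The first inequality of \eqref{bubble} therefore persists, with $c/2$, on a subinterval of $I^j_k$ that contains $t_k$ and has length $\simeq\lambda_k^{-2}$.

By \eqref{kernel}, the rescaled kernels of $\Pi_N1_Q(D_x)$ at $z_k$ are equicontinuous and are $O(\langle x_1\rangle^{-1}\langle x_2\rangle^{-1}\langle y\rangle^{-n})$. Their tails, including the part outside the chart, are uniformly small in $L^{d'}$. So we may pass to the limit and obtain $|\langle\ell^j(t),g\rangle|\gtrsim1$ on a subinterval of $I^j$ of length $\gtrsim1$, with $g$ bounded in $L^{(d+2)'}$. Hence $\|\ell^j\|_{L^{d+2}(I^j\times\R^d)}\gtrsim1$. By \eqref{Eduh}, and then by a continuity argument on $I$,
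\begin{equation}\label{Elow}
\|v\|_{L^{d+2}(I^j\times\R^d)}\gtrsim1,\qquad\|\ell\|_{L^{d+2}(\R\times\R^d)}\gtrsim1 .
\end{equation}

\emph{Step 4: counting.} Call $j$ and $j'$ equivalent if
\[
|\log(\lambda_k^j/\lambda_k^{j'})|+(\lambda^j_k)^2|t_k^j-t_k^{j'}|+\lambda_k^j\operatorname{dist}(z_k^j,z_k^{j'})
\]
stays bounded. Otherwise we may assume that this quantity tends to infinity. Equivalent indices give the same $v$, up to a translation, an orthogonal map and a dilation, and their intervals do not overlap. By \eqref{Ebound} and \eqref{Elow}, each class has $O(1)$ elements.

Choose one index $\alpha$ in each class, and let $\ell^{(\alpha)}$ be the limit of $\ell_k$ in its coordinates. Take a fixed large spacetime ball in the coordinates of each $\alpha$, and order the classes by increasing scale. Seen from an earlier class, the ball of a later class shrinks to a point or escapes to infinity. We can therefore make the balls disjoint by deleting sets whose rescaled measure tends to zero. Weak lower semicontinuity and Theorem \ref{strich} give
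\[
\sum_\alpha\|\ell^{(\alpha)}\|_{L^{d+2}}^{d+2}\le\liminf_k\|\ell_k\|^{d+2}_{L^{d+2}(\R\times X)}\lesssim1 .
\]
By \eqref{Elow} there are $O(1)$ classes.
\end{proof}

\subsection{Scale-one profiles}

\begin{proposition}\label{oneprop}
If $\int_{I_k}\mathcal D(u_k)\,dt\to0$, then no $\lambda_k^j$ converges to a number in $(0,\infty)$.
\end{proposition}

\begin{proof}
Suppose that one does. By \eqref{bubble}, we may assume that $Q$ and $N$ do not depend on $k$. Translate so that $t_k^j=0$ and $z_k^j\in\{0\}\times M$. Then $|\langle\ell_k^j(0),g_k\rangle|\gtrsim1$ with $g_k=\phi\otimes h_k$. Here $\phi\in L^2(\R^2)$ is fixed, and the $h_k$ have frequency at most $2N$ and are precompact in $L^2(Y)$.

By Cauchy--Schwarz, $\|u\|^6_{L^3(\{|x|\le R\}\times Y)}\lesssim_R\mathcal D(u)$. Choose bounded times $t_k'\in I_k^j$ with $\mathcal D(u_k(t_k'))\to0$. Then $u_k(t_k')\rightharpoonup0$ in $L^2$. By Duhamel's formula,
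\[
|\langle\ell_k^j(0),g_k\rangle|\le|\langle u_k(t_k'),e^{it_k'\Delta_X}g_k\rangle|+\int_{I_k}\int_X|F(u_k)|\,|e^{it\Delta_X}g_k| .
\]
The first term tends to zero by precompactness. The part of the integral over $|t|+|x|\le R$ tends to zero because $e^{it\Delta_X}g_k$ is bounded. The rest is at most a constant times
\[
\|F(u_k)\|_{L^{4/3}_{t,x}L^2_y}\|e^{it\Delta_x}\phi\|_{L^4(|t|+|x|>R)},
\]
which is uniformly small for large $R$. This is a contradiction.
\end{proof}

\subsection{Large-scale profiles}

In this subsection $Y=M$, $\sigma$ is allowed, $r>\sigma$, and free waves are solutions of $(i\partial_t+\Delta_x)\ell=0$. A \emph{frame} $\Gamma=(\lambda,\xi,t_0,x_0)$ acts by
\[
\Gamma w(t,x)=\lambda^{-1}e^{-i(\xi\cdot x/\lambda+t|\xi|^2/\lambda^2)}w\big(t_0+t/\lambda^2,\ x_0+x/\lambda+2t\xi/\lambda^2\big).
\]
This is a symmetry of \eqref{res}. It preserves $\Zr$ and acts unitarily on the data of free waves. Two sequences of frames are \emph{equivalent} if
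\[
|\log(\lambda_k'/\lambda_k)|+|\xi_k'-\xi_k|/\lambda_k+\lambda_k^2|t_k'-t_k|+\lambda_k|x_k'-x_k-2(t_k'-t_k)\xi_k|
\]
is bounded. In that case we may assume that $\Gamma_k'\Gamma_k^{-1}$ converges. If this quantity tends to infinity, then $\Gamma_k'\Gamma_k^{-1}$ tends weakly to zero on $L^2$; see \cite{TVZ}.

Let $\square=[-\frac12,\frac12)^2$. We call $\Gamma$ a \emph{planar bubble of strength $c$} for $\ell$ in $I$ if
\[
t_0\in I,\qquad\lambda^2|I|\ge c,\qquad|(\Gamma\ell)_\square(0,0)|_0\ge c .
\]

\begin{proposition}\label{Lprop}
Let $(i\partial_t+\Delta_x)w_k=G_k$ on compact intervals $I_k$. Assume that $\|w_k\|_{L^\infty_tL^2_xH^r_y}\le A$ and that $G_k$ is bounded in $L^{4/3}_{t,x}H^r_y$. Let $I_k^1,\dots,I_k^K\subset I_k$ be non-overlapping compact intervals. Suppose that the free wave that agrees with $w_k$ at the left endpoint of $I_k^j$ has a planar bubble $\Gamma_k^j$ of strength $c$ in $I_k^j$. Assume one of the following:
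\begin{enumerate}
\item[(a)] $G_k=\cR(w_k)$;
\item[(b)] $G_k(t)=\cR_t(w_k(t))$, $H^\sigma(M)\subset L^3(M)$, and $\lambda_k^j\to0$ for all $j$.
\end{enumerate}
Then, along a subsequence, $\Gamma_k^jw_k$ converges weakly, locally uniformly in time, to a solution $v^j$ of \eqref{res} bounded by $A$ in $L^2_xH^r_y$. Let $\alpha$ run over representatives of the equivalence classes of frames, and let $K_\alpha$ be the size of the class of $\alpha$. Then, for some $c'=c'(A,c)>0$,
\[
\sum_\alpha\mu(v^\alpha)\le\liminf_k\mu(w_k),\qquad\mu(v^\alpha)\ge c',\qquad\|v^\alpha\|_{\Zr}^4\ge c'K_\alpha .
\]
\end{proposition}

\begin{proof}
Fix $j$, and let $I\supset I^j\ni0$ be the limits of the rescaled intervals. Let $\ell_k$ be the free wave that agrees with $w_k$ at the left endpoint of $I_k$. Then $\Gamma_k^j\ell_k$ converges weakly to a free wave $\ell$. The rescaled forcing terms $1_{I_k}G_k$ converge weakly in $L^{4/3}_{t,x}H^r_y$ to some $G$ supported in $I$. By the dual Strichartz estimate we may pass to the weak limit in Duhamel's formula, at any convergent sequence of times. The limit is
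\[
v^j(t)=\ell(t)-i\int_{-\infty}^te^{i(t-t')\Delta_x}G(t')\,dt' .
\]

We claim that $G=\cR(v^j)$ on $I$. By local smoothing and the Christ--Kiselev lemma, $\Gamma^j_kw_k$ is locally bounded in $L^2_tH^{1/2}_xH^r_y$. By the Aubin--Lions lemma it converges in $L^2_{\mathrm{loc}}(H^\sigma)$. It is bounded in $L^4_{t,x}H^r_y$, so it converges in $L^3_{\mathrm{loc}}(H^\sigma)$. This proves the claim in case (a).

In case (b) the rescaled forcing is $\cR_\tau(\Gamma_k^jw_k)$ with $\tau=t_k^j+t/(\lambda_k^j)^2$. For an eigenfunction $e$ we have, uniformly in $\tau$,
\[
|\langle\cR_\tau(f)-\cR_\tau(g),e\rangle|\lesssim_e|f-g|_\sigma(|f|_\sigma+|g|_\sigma)^2 .
\]
So we may replace $\Gamma_k^jw_k$ by $v^j$, and then $v^j$ by its projection to finitely many eigenspaces. The claim follows from the Riemann--Lebesgue lemma.

Conservation of mass gives $\mu(v^j)=\mu(\ell)$. The first inequality is therefore Bessel's inequality for the weak limits of the single sequence $\ell_k$.

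Let $\ell^j$ be the limit of the free waves issued from the left endpoints of the $I_k^j$. By the same passage to the limit, it agrees with $v^j$ at the left endpoint of $I^j$. Since $H^r(M)\subset L^2(M)$ is compact, $|\ell^j_\square(0,0)|_0\ge c$. The function $|\ell^j_\square(t,0)|_0$ is $O(A)$-Lipschitz and is $O(\|\ell^j(t)\|_{L^4_xL^2_y})$, and $|I^j|\ge c$. Thus $\|\ell^j\|_{\Zr(I^j)}\gtrsim1$, and \eqref{resduh} gives $\|v^j\|_{\Zr(I^j)}\gtrsim1$. Summing over a class gives the third inequality. The second follows from the third, by \eqref{interp} and the small data theory.
\end{proof}

\section{Induction on mass}

In this section and the next, we suppose that the bound in Theorem \ref{resthm} fails for some $A$. Constants may depend on $A$, $\sigma$ and $r$, and on the solution constructed below.

\begin{proposition}\label{minimal}
There is a nonzero solution $v$ of \eqref{res}, bounded by $A$ in $L^2_xH^r_y$, on a union of consecutive compact intervals $I_1,I_2,\dots$, and there are $\lambda_j>0$ and $\xi_j\in\R^2$, with the following properties.
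\begin{enumerate}
\item $\|v\|_{\Zr(I_j)}\le1$, $|I_j|\simeq\lambda_j^{-2}$, and $|\xi_{j+1}-\xi_j|\lesssim\lambda_j$.
\item As $R\to\infty$,
\[
\omega(R):=\sup_j\sup_{t\in I_j}\|1_{|\xi-\xi_j|\ge R\lambda_j}\hat v(t,\xi)\|_{L^2_\xi H^\sigma_y}\to0 .
\]
\item For $t\in I_j$, some disc of radius $O(\lambda_j^{-1})$ carries three quarters of the mass of $v(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S(\mu)$ be the supremum of $\|v\|_{\Zr}^4$ over solutions, on any interval, that are bounded by $A$ and have mass at most $\mu$. It is finite for small $\mu$ by \eqref{interp}, and infinite for $\mu=A^2$. Let $\mu_c=\sup\{\mu:S(\mu)<\infty\}$.

Fix a small $\delta_0>0$, and call $I$ a \emph{unit interval} for $v$ if $\|v\|_{\Zr(I)}=\delta_0$. By \eqref{resduh}, \eqref{interp} and the Strichartz estimate in $H^r$, the free wave issued from the left endpoint of such an interval has norm $\gtrsim1$ in $L^4(I\times\R^2;L^2(M))$. By Lemma \ref{conc}, it has a planar bubble of strength $\gtrsim1$ in $I$.

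Consider a sequence of solutions $v_k$, bounded by $A$, with $\limsup\mu(v_k)\le\mu_c$. Suppose that $v_k$ has consecutive unit intervals $I_k^1,I_k^2,\dots$, whose number tends to infinity. We claim that along a subsequence
\begin{equation}\label{claim}
\text{all the frames $\Gamma_k^j$ are equivalent, and the limit has mass $\mu_c$.}
\end{equation}
To see this, apply Proposition \ref{Lprop}(a) to the first $K$ intervals, for every $K$, along a diagonal subsequence. If there are at least two classes, then every limit has mass at most $\mu_c-c'$, so $K\lesssim S(\mu_c-c')$. If there is one class and its limit has mass $\mu<\mu_c$, then $K\lesssim S(\mu)$. Both conclusions fail for large $K$, and this proves \eqref{claim}.

Apply \eqref{claim} to solutions with $\mu(v_k)\le\mu_c+1/k$ and $\|v_k\|_{\Zr}\to\infty$. The limit $v$ has mass $\mu_c$, and its $\Zr$ norm is infinite forward in time. Cut its forward interval into unit intervals $I_0,I_1,\dots$, with planar bubbles $\Gamma^j=(\lambda_j,\xi_j,t_j,x_j)$.

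Now take any sequence $j_k\ge1$ and apply \eqref{claim} to $v$ itself on $I_{j_k-1},I_{j_k},\dots$. The equivalence of frames shows that, uniformly in $j$,
\[
\lambda_{j+1}\simeq\lambda_j,\qquad|\xi_{j+1}-\xi_j|\lesssim\lambda_j,\qquad|I_j|\le t_{j+1}-t_{j-1}\lesssim\lambda_j^{-2}.
\]
This gives (1). No mass is lost in the limit, so the weak convergence is strong in $L^2_{x,y}$, and hence in $L^2_xH^\sigma_y$ by \eqref{interp}. Thus the functions $\Gamma^jv(t)$, with $j\ge1$ and $t$ in the rescaled $I_j$, form a precompact subset of $L^2_xH^\sigma_y$. This gives (2) and (3).
\end{proof}

\section{Large data theory of the resonant system}

Let $v$ be given by Proposition \ref{minimal}. We write $|\cdot|=|\cdot|_\sigma$, and Lebesgue norms of functions with values in $H^\sigma$ refer to this norm. Put
\[
\nu=\frac\theta{16},\qquad\frac1q=\frac12-\nu,\qquad\frac1p=\nu,\qquad\cN=L^{q'}_tL^{p'}_x,\qquad\cB=L^{q'}_tL^q_x,
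\]
and let
\[
\|w\|_{\cS}=\|w\|_{L^\infty_tL^2_x}+\|(i\partial_t+\Delta_x)w\|_{\cN}.
\]
The norm $\cS$ controls each admissible Strichartz norm. In particular it controls $L^q_tL^p_x$ and the admissible norm $\mathcal T$ with time exponent $1/(2\nu)$. For scalar functions, H\"older's inequality gives
\begin{equation}\label{holder}
\|fg\|_{\cB}\le\|f\|_{\mathcal T}\|g\|_{L^q_tL^p_x},\qquad
\|fg\|_{\cN}\le\|f\|_{L^\infty_tL^2_x}\|g\|_{\cB},\qquad
\|fg\|_{L^1_tL^2_x}\le\|f\|_{L^q_tL^p_x}\|g\|_{\cB}.
\end{equation}
All these norms are Galilean invariant, and $\|v\|_{\cS(I_j)}\lesssim1$.

A \emph{block} $J$ is a union of finitely many consecutive $I_j$. Let $\Sigma(J)$ be the sum of the corresponding $\lambda_j$, and let $\xi_J$ be the first of the corresponding $\xi_j$. Any two $\xi_j$ in the block differ by $O(\Sigma(J))$. For $W>0$ put
\[
h(J,W)=\|P^{\xi_J}_{>W}v\|_{\cS(J)} .
\]
Let $\beta(J,W)$ be the best constant in the inequality
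\[
\big\||v||w|\big\|_{\cB(J)}\le\beta\|w\|_{\cS(J)}
\]
for $w$ with frequencies in $|\xi-\xi_J|\ge W$. Our goal is to show that both $h$ and $\beta$ are small when $W\gg\Sigma(J)$.

\subsection{Two lemmas}

\begin{lemma}\label{comm}
We have
\begin{equation}\label{rec}
h(J,W)\lesssim\inf_{t\in J}\|P_{>W}^{\xi_J}v(t)\|_{L^2}+\big(\beta(J,\tfrac W8)+h(J,\tfrac W8)\big)h(J,\tfrac W8).
\end{equation}
Next, let $|\xi_*-\xi_J|\le W/100$, $P=P^{\xi_*}_{\le W}$, and $\cE=P\cR(v)-\cR(Pv)$. Apply a Galilean transformation so that $\xi_*=0$, and write $\beta,h$ for their values at $(J,W/40)$. If $b(t,x)$ is a scalar function with frequencies in $|\xi|\le W/4$, then
\begin{align}
\Big|\int_J\int b\,\langle\partial_x^{\gamma}\cE,\partial_x^{\gamma'}Pv\rangle_{L^2(M)}\Big|&\lesssim W^{|\gamma|+|\gamma'|}\|b\|_{L^\infty}(\beta+h)h^2,\label{comm1}\\
\Big|\int_J\int\langle\cE,\cR(Pv)\rangle_{L^2(M)}\Big|&\lesssim W^2(\beta+h)h^2.\label{comm2}
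\end{align}
\end{lemma}

\begin{proof}
For \eqref{rec}, let $\hi=P^{\xi_J}_{>W/8}v$. Then $P^{\xi_J}_{>W}\cR(v-\hi)=0$, and
\[
|\cR(v)-\cR(v-\hi)|\lesssim(|v|^2+|\hi|^2)|\hi| .
\]
Now use \eqref{holder} and the Strichartz estimate.

For the rest, put $\lo=P_{\le W/16}v$ and $\hi=v-\lo$, so that $Pv=\lo+P\hi$. Both $\hi$ and $P\hi$ have frequencies in $|\xi-\xi_J|\ge W/20$, and both have $\cS(J)$ norm $O(h)$.

Write $\cE=\cE_1+\cE_2$, where $\cE_1$ collects the terms that are linear in $\hi$ and $\cE_2$ those of higher degree. There is no term of degree zero, because $P\cR(\lo)=\cR(\lo)$. Since $|\lo|\le|v|+|\hi|$, \eqref{holder} gives
\[
\|\cE\|_{\cN}\lesssim(\beta+h)h,\qquad\|\cE_2\|_{L^1_tL^2_x}\lesssim(\beta+h)h^2 .
\]
Frequencies $|\xi|\le3W/4$ of $\cE_1$ involve only frequencies $|\xi|\le W$ of $\hi$. There $P$ is the identity, so this part of $\cE_1$ vanishes. Hence, if $\psi_1$ has frequencies in $|\xi|\le W/2$,
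\[
\Big|\int_J\int\langle\cE,\psi_1+\psi_2\rangle\Big|\lesssim(\beta+h)\big(h^2\|\psi_1\|_{L^\infty_tL^2_x}+h\|\psi_2\|_{L^q_tL^p_x}\big).
\]
For \eqref{comm1}, take $\psi_1=\partial^\gamma(\bar b\,\partial^{\gamma'}\lo)$ and $\psi_2=\partial^\gamma(\bar b\,\partial^{\gamma'}P\hi)$. For \eqref{comm2}, take $\psi_1=\cR(\lo)$ and $\psi_2=\cR(Pv)-\cR(\lo)$, and use $|\lo|+|P\hi|\lesssim W$.
\end{proof}

The next lemma says that a fast wave crosses the slow mass only once, up to the amount of mass that passes through the frequency cutoff.

\begin{lemma}\label{transport}
Let $\xi_J=0$, $v_0=P_{\le W_0}v$ and $\cE=P_{\le W_0}\cR(v)-\cR(v_0)$. Suppose that
\begin{equation}\label{flux}
\Big|\int_J\int b\,\langle\cE,v_0\rangle_{L^2(M)}\Big|\lesssim\|b\|_{L^\infty}
\end{equation}
whenever $b$ has frequencies in $|\xi|\le W_0/4$. Let $0<L\le W_0/8$, and let $f(t)=k_t*v_0(t)$ with $|k_t(x)|\lesssim L^2\langle Lx\rangle^{-10}$. If $w$ has frequencies in $|\xi|\ge W_1\ge10W_0$, then
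\[
\big\||f|_0|w|\big\|_{L^2(J\times\R^2)}\lesssim(L/W_1)^{1/2}\|w\|_{\cS(J)}.
\]
\end{lemma}

\begin{proof}
Smooth angular multipliers are bounded on $\cS$. By symmetry, we may therefore assume that $w$ has frequencies in $\xi_1\ge W_1/2$. By approximation, we may also assume that they are bounded.

Fix a real Schwartz function $g$ on $\R$ with Fourier support in $[-1,1]$ and $g\ge1$ on $[-1,1]$. For $l\in\mathbb Z$ put $g_l(x_1)=L^{1/2}g(Lx_1-l)$, and let $\Theta$ be a bounded primitive of $g_l^2$. Let $\rho_w,\mathbf p_w$ be the mass and momentum densities of $w$ for the $H^\sigma$ inner product. Let $\rho_0,\mathbf p_0$ be those of $v_0$ for the $L^2(M)$ inner product. The quantity
\[
\iint\Theta(x_1-x_1')\rho_w(t,x)\rho_0(t,x')\,dx\,dx'
\]
is $O(\|w\|_{\cS}^2)$. Differentiate it using \eqref{cont}, and integrate over $J$.

The forcing of $w$ contributes $O(\|w\|_{\cS}^2)$, by duality between $\cN$ and $L^q_tL^p_x$. The term $\cR(v_0)$ contributes nothing, since $\cV$ is real. The term $\cE$ contributes $O(\|w\|_{\cS}^2)$ by \eqref{flux}, applied with $b(t,x')=\int\Theta(x_1-x_1')\rho_w(t,x)\,dx$. What remains is
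\[
2\int_J\iint g_l^2(x_1-x_1')\big(\mathbf p_{w,1}(x)\rho_0(x')-\rho_w(x)\mathbf p_{0,1}(x')\big).
\]

Because $g_l$ is real, $\int g_l^2\,\mathbf p_{w,1}\,dx$ is the first component of the momentum of $g_lw$, and similarly for $v_0$. Multiplication by a translate of $g_l$ moves frequencies by at most $L$. So by Plancherel's theorem,
\[
\int g_l^2\,\mathbf p_{w,1}\,dx\ge\Big(\frac{W_1}2-L\Big)\int g_l^2\rho_w\,dx,\qquad
\int g_l^2\,\mathbf p_{0,1}\,dx'\le(2W_0+L)\int g_l^2\rho_0\,dx' .
\]
We conclude that, uniformly in $l$,
\[
\int_J\iint g_l^2(x_1-x_1')\rho_w(x)\rho_0(x')\lesssim W_1^{-1}\|w\|_{\cS}^2 .
\]
The lemma follows, because Cauchy--Schwarz gives
\[
|f(t,x)|_0^2\lesssim L\sum_l\langle l\rangle^{-10}\int g_l^2(x_1-x_1')\rho_0(t,x')\,dx' .\qedhere
\]
\end{proof}

\subsection{The long-time Strichartz estimate}

\begin{proposition}\label{lts}
For every sufficiently small $\eta>0$ there is $c(\eta)>0$ such that $\Sigma(J)\le c(\eta)W$ implies
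\[
h(J,W)\le\eta^2,\qquad\beta(J,W/8)\lesssim\eta^{\theta/8}.
\]
The implicit constant does not depend on $\eta$.
\end{proposition}

\begin{proof}
By \eqref{holder}, there is $C_0\ge1$ such that $\beta(I_j,W)\le C_0$ for all $j$ and $W$. Call $(J,W)$ \emph{good} if $h(J,W)\le\eta^2$ and $\beta(J,W)\le C_0$.

There is $c_1(\eta)>0$ such that $(I_j,W)$ is good whenever $\lambda_j\le c_1W$. Indeed, as $W/\lambda_j\to\infty$, the function $\hi=P^{\xi_j}_{>W/8}v$ tends to zero in $L^\infty_tL^2_x(I_j)$, uniformly in $j$. By interpolation it also tends to zero in the admissible space $L^{3q'}_tL^{3p'}_x$. Hence $(|v|^2+|\hi|^2)|\hi|\to0$ in $\cN(I_j)$, and $h(I_j,W)\to0$ as in the proof of \eqref{rec}.

Choose $c=c(\eta)$ so small that $c\ll\eta\min(1,c_1)$ and $\omega(1/c)\ll\eta^2$. We argue by induction on the number of intervals in $J$. Let $\Sigma(J)\le cW$.

For any $W'\le W$, we can cut $J$ greedily into $O(W/W')$ blocks $J'$, each of which is either a single interval or a proper sub-block with $\Sigma(J')\le cW'$. We call these the \emph{$W'$-pieces}. In the second case $(J',W')$ is good by induction. In the first case it is good provided that $W'\ge\eta W/40$.

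Put $W_0=\eta W$ and normalize $\xi_J=0$. On each $I_j\subset J$ write
\[
v=f_*+\sum_Lf_L,\qquad f_*=P^{\xi_j}_{>W_0/8}v,\qquad f_L=(P^{\xi_j}_{\le L}-P^{\xi_j}_{\le L/2})v,
\]
where $L$ runs over $W_0/8,W_0/16,\dots$. Let $w$ have frequencies in $|\xi|\ge W/8$, with $\|w\|_{\cS(J)}=1$.

\emph{The top part.} There are $O(\eta^{-1})$ pieces for $W'=W_0/40$, and all of them are good. On each of them $\|f_*\|_{\mathcal T}\lesssim h(J',W')\le\eta^2$. So by \eqref{holder},
\[
\big\||f_*||w|\big\|_{\cB(J)}\lesssim\eta .
\]
Summing \eqref{comm1} over the same pieces, with $\xi_*=\xi_J$, gives \eqref{flux}.

\emph{The lower parts.} Let $(q_1,p_1)$ be the admissible pair with $1/q_1=(4-\theta)\nu\le\theta/4$. On each $(L/8)$-piece $J'$ we have $\|f_L\|_{L^{q_1}_tL^{p_1}_x}\lesssim1$. For a single interval this is clear. For the other pieces, $f_L$ has frequencies in $|\xi-\xi_{J'}|\ge L/4$, so its norm is $O(h(J',L/8))$. Therefore
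\[
\|f_L\|_{L^{q_1}_tL^{p_1}_x(J)}\lesssim(W/L)^{\theta/4}.
\]
By \eqref{interp}, we have the pointwise bound
\[
|f_L||w|\le\big(|f_L|_0|w|\big)^{\theta/2}\,|f_L|_r^{(1-\theta)/2}\,|f_L|^{1/2}\,|w|^{1-\theta/2}.
\]
Estimate the four bases in $L^2_{t,x}$, $L^\infty_tL^2_x$, $L^{q_1}_tL^{p_1}_x$ and $L^q_tL^p_x$ respectively. The exponents add up to those of $\cB$:
\[
\frac\theta4+\frac1{2q_1}+\frac{1-\theta/2}q=\frac1{q'},\qquad
\frac14+\frac1{2p_1}+\frac{1-\theta/2}p=\frac1q .
\]
Lemma \ref{transport} applies to $f_L$, since its frequencies lie in $|\xi|\le W_0$. Thus
\[
\big\||f_L||w|\big\|_{\cB(J)}\lesssim(L/W)^{\theta/4}(W/L)^{\theta/8}=(L/W)^{\theta/8}.
\]
Summing over $L$, we get $\beta(J,W/8)\lesssim\eta^{\theta/8}$. In particular $\beta(J,W)\le C_0$.

\emph{Closing the induction.} The $O(1)$ pieces for $W'=W/32$ show that $h(J,W/8)\lesssim\eta^2$. So \eqref{rec} gives
\[
h(J,W)\lesssim\omega(1/c)+\eta^{\theta/8}\eta^2 .
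\]
Hence $h(J,W)\le\eta^2$ when $\eta$ is small.
\end{proof}

Now fix $\eta$ so small that, for $W\ge8\Sigma(J)/c$, the last term of \eqref{rec}, including its constant, is at most $8^{-2}h(J,W/8)$. If $J$ consists of $K$ intervals, then one of them has $\lambda_j\le\Sigma(J)/K$, so the first term of \eqref{rec} is $O(\omega(K))$. Iterating \eqref{rec}, we obtain
\begin{equation}\label{decay}
h(J,W)\lesssim\omega(K)+\big(\Sigma(J)/W\big)^2,\qquad\beta(J,W)+h(J,W)\lesssim1\qquad\text{for }W\ge\Sigma(J)/c .
\end{equation}

\subsection{Proof of Theorem \ref{resthm}}

Let $J=I_1\cup\dots\cup I_K$. For each $K$, rescale so that the largest $\lambda_j$ in $J$ equals $1$, and write $\Sigma=\Sigma(J)$. We let $K\to\infty$ along a subsequence on which $\Sigma$ either stays bounded or tends to infinity.

In both cases we use a truncation $w=P^{\xi_*}_{\le W}v$, where $\xi_*$ is one of the $\xi_j$ and $W/\Sigma$ is large. We normalize $\xi_*=0$. Then
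\[
(i\partial_t+\Delta_x)w=\cR(w)+\cE .
\]
By Proposition \ref{minimal}, for $t\in I_j$ there is a disc $B$ of radius $O(\lambda_j^{-1})$ such that
\begin{equation}\label{disc}
\int_B|w|_0^2\gtrsim1,\qquad\text{and hence}\qquad\int_B\cV(w)\gtrsim\lambda_j^2 .
\end{equation}

\emph{Case 1: $\Sigma$ is bounded.} Then the smallest scale $\lambda_{j_*}\le\Sigma/K$ tends to zero. Take $\xi_*=\xi_{j_*}$, and let $W$ be large and fixed. Put
\[
E(t)=\int\tfrac12|\nabla w|_0^2+\tfrac14\cV(w)\,dx .
\]
By \eqref{struct}, $E'=\Re\int\langle-\Delta w+\cR(w),-i\cE\rangle\,dx$. By \eqref{comm1}, \eqref{comm2} and \eqref{decay}, applied to sub-blocks of $J$ that join $I_{j_*}$ to an interval with $\lambda_j=1$, the change in $E$ across such a sub-block is $O(W^{-2})+o(1)$. Here the number of intervals in the sub-block tends to infinity, since consecutive scales are comparable.

On an interval with $\lambda_j=1$ we have $E\gtrsim1$, by \eqref{disc}. On $I_{j_*}$, for every $R$,
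\[
\|\nabla w(t)\|_{L^2_xH^\sigma_y}\lesssim R\lambda_{j_*}+W\omega(R).
\]
So $E\to0$ there, by \eqref{struct} and the Gagliardo--Nirenberg inequality. For large $W$ this is a contradiction.

\emph{Case 2: $\Sigma\to\infty$.} Take $\xi_*=\xi_J$ and $W=D\Sigma$, with $D$ large and fixed. Apply Lemma \ref{virial} to $w$. By \eqref{struct} and \eqref{disc}, the contribution of $\cR(w)$ is
\[
\int_J\iint\Delta a(x-x')\cV(w(x))|w(x')|_0^2\gtrsim\sum_{j\le K}\lambda_j^3|I_j|\gtrsim\Sigma .
\]
The contribution of $\cE$ involves the weights $\nabla a*\rho$ and $\nabla a*\mathbf p$. They are $O(1)$ and $O(W)$ respectively, and they have frequencies in the unit disc. By \eqref{comm1} and \eqref{decay}, this contribution is $O(D^{-3}\Sigma)+o(\Sigma)$.

Since $\nabla a$ is odd, $\mathcal I$ does not change when $\mathbf p$ is replaced by $\mathbf p-\xi_j\rho$. So for $t\in I_j$,
\[
|\mathcal I(t)|\lesssim\|(D_x-\xi_j)w(t)\|_{L^2}\lesssim\Sigma^{1/2}+W\omega(\Sigma^{1/2})=o(\Sigma).
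\]
Altogether $\Sigma\lesssim D^{-3}\Sigma+o(\Sigma)$, which is false for large $D$. This proves Theorem \ref{resthm}. \qed

\section{Proofs of the waveguide theorems}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{local}, it is enough to bound $\|u\|_{Z(I)}$ in terms of $A$, for strong solutions bounded by $A$ in $H^s$ on compact intervals $I$. Suppose instead that there are such solutions $u_k$ whose $Z$ norms tend to infinity.

Let $\delta=\delta(A)$ be as in Theorem \ref{local}, and fix an integer $K$. By \eqref{mor} and the pigeonhole principle, there are intervals $I_k$ with
\[
\|u_k\|_{Z(I_k)}^4=K\delta^4,\qquad\int_{I_k}\mathcal D(u_k)\,dt\to0 .
\]
Cut $I_k$ into $K$ intervals $I_k^j$, each with $Z$ norm $\delta$. By Theorems \ref{local}(2) and \ref{inverse}, each $\ell_k^j$ has a bubble of strength $c(A)$ in $I_k^j$. Pass to a subsequence on which each scale $\lambda_k^j$ converges in $[0,\infty]$.

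By Proposition \ref{oneprop}, every limit is $0$ or $\infty$. By Proposition \ref{Eprop}, at most $C(A)$ of the limits are $\infty$.

If $\lambda_k^j\to0$, then \eqref{bubble} forces $m=2$ and $N\le1/c$. By Bernstein's inequality, the bubble is then a planar bubble for $e^{-it\Delta_M}\ell_k^j$, of strength depending only on $A$. Apply Proposition \ref{Lprop}(b) to $w_k=e^{-it\Delta_M}u_k$ and to these indices, with $r=s$ and $\sigma=s-\frac1{16}$. The forcing is bounded by Theorem \ref{local}(1). There are at most $A^2/c'$ classes, and by Theorem \ref{resthm} each class has at most $C(A)$ elements.

Thus $K\le C(A)$. Since $K$ was arbitrary, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
Let $v$ solve \eqref{res} with $v(0)=\phi$. By Theorem \ref{resthm} and persistence of regularity, $v$ is global and belongs to $L^4(\R\times\R^2;H^r)$. If $u$ is the solution of \eqref{nls} with data $\lambda\phi(\lambda x,y)$, then
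\[
w(t,x)=\lambda^{-1}e^{-it\lambda^{-2}\Delta_M}u(\lambda^{-2}t,\lambda^{-1}x)
\]
solves $(i\partial_t+\Delta_x)w=\cR_{t/\lambda^2}(w)$ with $w(0)=\phi$. Since $H^r(\T^3)$ is an algebra, the maps $\cR_\tau$ are uniformly bounded on it.

We claim that the Duhamel integral of $\cR_{t/\lambda^2}(v)-\cR(v)$ tends to zero in $L^4_{t,x}H^r_y$. This integral depends continuously on $v\in L^4_{t,x}H^r_y$, uniformly in $\lambda$. So we may assume that $v$ is a trigonometric polynomial in $y$ with coefficients in $C_c^\infty(\R\times\R^2)$. The integrand is then a finite sum of terms $e^{i\Omega t/\lambda^2}b(t,x)e(y)$, with $\Omega\ne0$ and $b\in C_c^\infty$. An integration by parts in time gives the bound $O(\lambda^2)$, which proves the claim.

Cut $\R$ into finitely many intervals on which $\|v\|_{L^4_{t,x}H^r_y}$ is small. The Strichartz estimate and a continuity argument on each of them show that $\|w-v\|_{L^4_{t,x}H^r_y}\to0$ on the lifespan of $w$. Since $H^r(\T^3)\subset L^\infty$, the $Z$ norm of $u$ is finite for small $\lambda$. Theorem \ref{local} completes the proof.
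\end{proof}

\end{document}
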